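\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dia}{\diamondsuit}
\newcommand{\uhr}{{\upharpoonright}}
\DeclareMathOperator{\RO}{RO}
\DeclareMathOperator{\cf}{cf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Lattices of Souslin Subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Souslin algebra represents a partial order $\Lambda$ if it has a monotone family of complete subalgebras, indexed by $\Lambda$, which lists the intermediate models of each of its generic extensions isomorphically. We determine the orders that can be represented.

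The first part finds the restrictions. The order must be a complete, join-continuous lattice with no strictly decreasing $\omega_1$-sequence. For a $\kappa$-Souslin algebra with $\kappa>2^{|\Lambda|}$ it must be a dually algebraic lattice.

The second part shows that there are no others. Every lattice of the first kind is represented after countably closed forcing, and in $L$ every lattice of the second kind is represented. In particular, the inner models of a generic extension of $L$ can form any given dually algebraic lattice, the real unit interval, or the measure algebra.
\end{abstract}
\maketitle

\section*{Introduction}

In which ways can the subalgebras of a Souslin algebra be arranged? Jech \cite{jech_simple} showed that there need not be any proper atomless ones. Scharfenberger-Fabian \cite{sf} developed a theory of these subalgebras in terms of equivalence relations on trees, produced several further patterns by individual constructions, and suggested that the theory be applied to intermediate models. Here we take up the general problem.

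Subalgebras which agree below a dense set of elements give the same intermediate models, so it is natural to identify them. We say that a Souslin algebra \emph{represents} a partial order $\Lambda$ if its subalgebras, up to this identification, are listed by a monotone family indexed by $\Lambda$ (Definition \ref{def:rep}). For orders with at least two elements we prove the following.
\begin{enumerate}[1)]
\item $\Lambda$ is represented by a Souslin algebra in some $\omega_1$-preserving forcing extension if and only if it is a complete, join-continuous lattice with no strictly decreasing $\omega_1$-sequence (Theorem \ref{thm:char}).
\item Under $\dia$, a countable order is the order of intermediate models of a Souslin extension if and only if it is a complete, join-continuous lattice (Corollary \ref{cor:countable}).
\item In $L$, let $\kappa>2^{|\Lambda|}$ be regular, uncountable and not weakly compact. Then $\Lambda$ is the order of intermediate models of a $\kappa$-Souslin extension if and only if it is a dually algebraic lattice (Corollary \ref{cor:L}).
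\end{enumerate}
In the algebras we construct, the embeddings are controlled as well: each of the listed subalgebras has only one complete embedding into the whole algebra. The two-element lattice gives Jech's simple algebra.

The corresponding question for degrees of constructibility of reals goes back to Sacks' minimal degree \cite{sacks}. Adamowicz \cite{adamowicz} realized all finite lattices, Lubarsky \cite{lubarsky} found that completeness is a restriction for countable ones, and Groszek and Shore \cite{groszek-shore} realized all dually algebraic lattices that are countable in $L$. For lattices of inner models, (3) removes the bound on the size. At $\aleph_1$ we leave the algebraic lattices behind altogether. For instance, $L$ has a Souslin extension whose inner models of ZFC are ordered like the real interval $[0,1]$. We know of no earlier model whose inner models are densely linearly ordered.

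Part 1 contains the necessary conditions and Part 2 the constructions. Three ideas in Part 2 are borrowed. Lattices are represented by equivalence relations, and copies of a given configuration are inserted between two points; this comes from J\'onsson \cite{jonsson} and from Pudl\'ak's proof \cite{pudlak} of the Gr\"atzer--Schmidt theorem, and it is familiar from the lattice tables of degree theory \cite{lerman}. Unwanted subalgebras are destroyed by a generic choice of limit levels, as in \cite{jech_simple,sf}. Above $\aleph_1$ we use the proxy principle of Brodsky and Rinot \cite{brodsky-rinot}. The passage to non-algebraic lattices rests on the tame tables of Section \ref{sec:tame}, whose values can be raised continuously while a level is being built.

\section{Preliminaries}

\subsection{$\kappa$-Souslin algebras}

Throughout, $\kappa$ is regular and uncountable. As in \cite{sf}, a \emph{$\kappa$-Souslin algebra} is an algebra $\B=\RO T$, where $T$ is a normal $\kappa$-Souslin tree. We omit $\kappa$ if it is $\aleph_1$. Nodes are regarded as elements of $\B$. The tree order is written $\sqsubseteq$, so $s\sqsubseteq t$ means $t\leq s$ in $\B$, and we then say that $t$ is \emph{above} $s$.

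All subalgebras are complete, and $\langle Y\rangle$ is the subalgebra completely generated by $Y$. For a subalgebra $\A$ we put $b\A=\{ba\mid a\in\A\}$ and
$$h_\A(b)=\prod\{a\in\A\mid b\leq a\}.$$
The map $h_\A$ preserves sums, and an element of $\A$ meets $b$ if and only if it meets $h_\A(b)$. Subalgebras $\A$ and $\C$ are \emph{locally equal} if $b\A=b\C$ for a dense set of $b$. An \emph{intermediate model} of $V[G]$ is a transitive model of ZFC between $V$ and $V[G]$. We use the following standard facts, see \cite{jech,koppelberg}.
\begin{enumerate}[(B1)]
\item Every element of $\B$ is a sum of nodes from $T_\alpha$, for all large $\alpha$. Fewer than $\kappa$ dense open subsets of $\B^+$ have a dense intersection.
\item If $|Y|<\kappa$, then $\langle Y\rangle$ is atomic, its atoms being the non-zero products $\prod_{y\in Y}\pm y$. For arbitrary $Y$, each element of $\langle Y\rangle$ lies in $\langle Y_0\rangle$ for some $Y_0\subseteq Y$ of size less than $\kappa$.
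\item The intermediate models of $V[G]$ are the models $V[G\cap\A]$, where $\A\in V$ is a subalgebra \cite[Lemma 15.43]{jech}.
\item $V[G\cap\A]\subseteq V[G\cap\C]$ if and only if $b\A\subseteq b\C$ for some $b\in G$.
\end{enumerate}
For the forward direction of (B4), let $b\in G$ force that a $\C$-name $\tau$ denotes $G\cap\A$. Then $ba=b\cdot\|\check a\in\tau\|$ for all $a\in\A$.

\subsection{Lattices}

A complete lattice $\Lambda$ is \emph{join-continuous} if
$$\mu\vee\bigwedge_n\lambda_n=\bigwedge_n(\mu\vee\lambda_n)$$
for all $\mu$ and all decreasing sequences $(\lambda_n)_{n<\omega}$. Then finite joins, like finite meets, commute with infima of decreasing $\omega$-sequences. If $\Lambda$ has no strictly decreasing $\omega_1$-sequence, every subset has a countable subset with the same infimum, and our definition agrees with the usual one for downward directed sets.

An element $k$ is \emph{cocompact} if every downward directed set $S$ with $\bigwedge S\leq k$ has a member below $k$. The cocompact elements are closed under finite meets. A complete lattice is \emph{dually algebraic} if each element is an infimum of cocompact elements.

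\subsection{Representations}

\begin{defi}\label{def:rep}
The algebra $\B$ \emph{represents} the partial order $\Lambda$ if there is an order preserving map $\lambda\mapsto\A_\lambda$ into its subalgebras such that
\begin{enumerate}[(R1)]
\item if $b\A_\lambda\subseteq b\A_\mu$ for some $b\neq0$, then $\lambda\leq\mu$;
\item for every subalgebra $\A$, the set of $b$ with $b\A=b\A_\lambda$ for some $\lambda$ is dense.
\end{enumerate}
The representation is \emph{rigid} if for all $\lambda$ and $b\neq 0$ the only complete homomorphism $\A_\lambda\to\B\uhr b$ is $a\mapsto ba$.
\end{defi}

By (B3) and (B4), conditions (R1) and (R2) say that, for every generic $G$, the map $\lambda\mapsto V[G\cap\A_\lambda]$ is an isomorphism of $\Lambda$ onto the intermediate models. If $\B$ represents $\Lambda$, then so does $\B\uhr b$, by the family $(b\A_\lambda)$. In a rigid representation no $\A_\lambda$ has a non-trivial automorphism, and $\A_\lambda$ embeds completely into $\A_\mu$ just in case $\lambda\leq\mu$.

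For small orders, monotonicity of the family comes for free.

\begin{lm}\label{lm:small}
Let $|\Lambda|<\kappa$. If some condition of the $\kappa$-Souslin algebra $\B$ forces that the intermediate models are ordered like $\Lambda$, then a relative algebra of $\B$ represents $\Lambda$.
\end{lm}
\begin{proof}
By (B1) and (B3) there are a node $b$ and subalgebras $\A_\lambda$ such that $b$ forces $\lambda\mapsto V[G\cap\A_\lambda]$ to be an isomorphism. By (B1) and (B4) we may strengthen $b$ so that $b\A_\lambda\subseteq b\A_\mu$ whenever $\lambda\leq\mu$. The family $(b\A_\lambda)$ is as required.
\end{proof}

\subsection{The proxy principle}

The principle $P(\kappa,2,\sqsubseteq,\kappa)$ asserts $\dia_\kappa$ together with the existence of clubs $C_\delta\subseteq\delta$, for limit $\delta<\kappa$, with these two properties:
\begin{itemize}
\item $C_\beta=C_\delta\cap\beta$ whenever $\beta<\delta$ is a limit point of $C_\delta$;
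\item for every sequence $(B_i)_{i<\kappa}$ of cofinal subsets of $\kappa$ there are stationarily many $\delta$ such that, for each $i<\delta$, the non-limit points of $C_\delta$ lying in $B_i$ are cofinal in $\delta$.
\end{itemize}
In $L$ it holds for every regular uncountable $\kappa$ that is not weakly compact \cite{brodsky-rinot}. It is needed only in Section \ref{sec:algebraic}.

\part{Restrictions on the lattice of subalgebras}

In this part the $\kappa$-Souslin algebra $\B=\RO T$ represents $\Lambda$ by the family $(\A_\lambda)$, and $h_\lambda$ stands for $h_{\A_\lambda}$. We work in ZFC.

\section{Completeness, continuity and chains}

\begin{lm}\label{lm:complete}
$\Lambda$ is a complete lattice. For $S\subseteq\Lambda$, the subalgebras $\bigcap_{\lambda\in S}\A_\lambda$ and $\langle\bigcup_{\lambda\in S}\A_\lambda\rangle$ are locally equal to $\A_{\bigwedge S}$ and $\A_{\bigvee S}$, respectively.
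\end{lm}
\begin{proof}
Let $\A$ be the intersection, and suppose $b\A=b\A_\nu$ with $b\neq0$. By (R1), $\nu$ is a lower bound of $S$. Any lower bound $\mu$ satisfies $\A_\mu\subseteq\A$, and hence $\mu\leq\nu$. So $\nu=\bigwedge S$. By (R2) such $b$ are dense. The argument for joins is symmetric.
\end{proof}

\begin{thm}\label{thm:necessary}
$\Lambda$ is join-continuous and has no strictly decreasing $\kappa$-sequence.
\end{thm}
\begin{proof}
We first show that for any subalgebras $\C$ and $\A_0\supseteq\A_1\supseteq\dots$ we have
\begin{equation}\label{eq:exchange}
\bigcap_n\langle\C\cup\A_n\rangle=\Big\langle\C\cup\bigcap_n\A_n\Big\rangle.
\end{equation}
Let $a$ belong to the left side. By (B2) there are sets $Y\subseteq\C$ and $Y_n\subseteq\A_n$ of size less than $\kappa$ with $a\in\langle Y\cup Y_n\rangle$ for all $n$. Replacing $Y_n$ by $\bigcup_{m\geq n}Y_m$, we may assume that the $Y_n$ decrease. The subalgebras of the atomic algebra $\langle Y\cup Y_0\rangle$ correspond to equivalence relations on its atoms. Let $E$ and $E_n$ correspond to $\langle Y\rangle$ and $\langle Y_n\rangle$. The $E_n$ increase, and their union corresponds to $\bigcap_n\langle Y_n\rangle$. Since $a$ is saturated for each $E\cap E_n$, it is saturated for $E\cap\bigcup_nE_n$. So $a$ belongs to the right side. The other inclusion is trivial.

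Now let $\mu$ and a decreasing sequence $(\lambda_n)$ be given. By Lemma \ref{lm:complete} and (B1) we may pass to a relative algebra in which $\A_{\mu\vee\lambda_n}=\langle\A_\mu\cup\A_{\lambda_n}\rangle$ for all $n$. Apply \eqref{eq:exchange} there to $\A_\mu$ and the $\A_{\lambda_n}$. The two sides are locally equal to the subalgebras indexed by $\bigwedge_n(\mu\vee\lambda_n)$ and by $\mu\vee\bigwedge_n\lambda_n$. By (R1) these indices coincide.

Finally, suppose that $(\lambda_\alpha)_{\alpha<\kappa}$ is strictly decreasing with infimum $\lambda$. For $t\in T_\alpha$ use (R1) to pick $a_t\in\A_{\lambda_\alpha}$ with $ta_t\notin t\A_\lambda$. Let $\A=\langle a_t\mid t\in T\rangle$, and take a node $t$ and $\nu\in\Lambda$ with $t\A=t\A_\nu$. For each $\alpha$ there is a non-zero $b\leq t$ deciding all $a_s$ with $s$ of height less than $\alpha$. Then $b\A\subseteq b\A_{\lambda_\alpha}$, so $\nu\leq\lambda_\alpha$. Hence $\nu\leq\lambda$ and $ta_t\in t\A_\lambda$, a contradiction.
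\end{proof}

\section{Small lattices}

When $\kappa$ is large compared with $\Lambda$, all the local equalities of Lemma \ref{lm:complete} hold below a single condition. This imposes a stronger restriction.

\begin{thm}\label{thm:algebraic_nec}
If $2^{|\Lambda|}<\kappa$, then $\Lambda$ is dually algebraic.
\end{thm}
\begin{proof}
We may assume that $\Lambda$ is infinite. Fix $b\neq0$ such that all pairs of subalgebras in Lemma \ref{lm:complete} become equal when multiplied by $b$. Let $M$ be an elementary submodel of a large $H(\theta)$, of size less than $\kappa$, which contains $T$, $b$ and the family $(\A_\lambda)$, and for which $\delta=M\cap\kappa$ is an ordinal of cofinality greater than $|\Lambda|$. Members of $M$ of size less than $\kappa$ are subsets of $M$. In particular $\mathcal P(\Lambda)\subseteq M$ and $T\uhr\delta\subseteq M$. Each element of $\B\cap M$ is a sum of nodes from some level below $\delta$.

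Say that $u,v\in T_\delta$ \emph{agree on} $\A$ if they lie below the same elements of $\A\cap M$. Fix $u,v\in T_\delta$ with $u,v\leq b$, and let $I$ be the set of $\nu$ such that $u,v$ agree on $\A_\nu$. We claim that $I=\{\nu\mid\nu\leq k\}$ for a cocompact $k$.

Let $k=\bigvee I$. By (B2), each element of $\langle\bigcup_{\nu\in I}\A_\nu\rangle\cap M$ is generated by a set $Y\subseteq M\cap\bigcup_{\nu\in I}\A_\nu$ of size less than $\kappa$. The nodes $u,v$ lie below the same atom of $\langle Y\rangle$. So they agree on $\langle\bigcup_{\nu\in I}\A_\nu\rangle$, and by the choice of $b$ we get $k\in I$.

Let $S$ be downward directed with $\bigwedge S\leq k$. Then $u,v$ agree on $\bigcap_{\nu\in S}\A_\nu$. For $\alpha<\delta$, directedness shows that $\sum_{\nu\in S}h_\nu(u\uhr\alpha)$ belongs to this intersection. Hence $v\leq h_\nu(u\uhr\alpha)$ for some $\nu\in S$. Since $\cf\delta>|\Lambda|$, a single $\nu$ works for cofinally many $\alpha$. If $u\leq a\in\A_\nu\cap M$, then $u\uhr\alpha\leq a$ for large $\alpha$, and so $v\leq a$. Thus $\nu\in I$, which proves the claim.

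It remains to find, for given $\mu\not\leq\lambda$, such a pair $u,v$ with $\lambda\in I$ and $\mu\notin I$. By (R1) there is $a\in\A_\mu\cap M$ with $ba\notin b\A_\lambda$. Then $h_\lambda(ba)\,h_\lambda(b-a)\neq0$. Take an atom $c$ of $\langle\A_\lambda\cap M\rangle$ below this product. It meets both $ba$ and $b-a$. Any nodes $u,v\in T_\delta$ meeting $cba$ and $c(b-a)$, respectively, are as desired.
\end{proof}

\part{Souslin algebras with a prescribed lattice of subalgebras}

From now on $\Lambda$ is a complete lattice with $0\neq1$.

\section{Tables}

\begin{defi}
\begin{enumerate}[a)]
\item A \emph{$\Lambda$-structure} is a non-empty set with equivalence relations $\equiv_\lambda$ $(\lambda\in\Lambda)$ such that $\equiv_0$ has one class, $\equiv_1$ is equality, and $\equiv_\mu$ refines $\equiv_\lambda$ if $\lambda\leq\mu$. A \emph{morphism} is a map preserving each $\equiv_\lambda$. Products are defined coordinatewise.
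\item An \emph{agreement function} on $N$ is a symmetric map $d:N^2\to\Lambda$ with $d(x,x)=1$ and
$$d(x,z)\geq d(x,y)\wedge d(y,z).$$
If $d(x,y)\neq1$ for $x\neq y$, we call $(N,d)$ a \emph{table}. It is a $\Lambda$-structure, with $x\equiv_\lambda y$ if and only if $\lambda\leq d(x,y)$.
\item Let $\Gamma$ be a table. A $\Lambda$-structure $X$ is \emph{$\Gamma$-connected} if for all $p,q\in\Gamma$, any two points $x\equiv_{d(p,q)}x'$ of $X$ are joined by a finite chain of pairs $\{e(p),e(q)\}$, where the $e$ are morphisms $\Gamma\to X$.
\end{enumerate}
\end{defi}

A product of two tables is a table, whose values are the meets of the values in the two coordinates.

\subsection{Attachments}

\begin{lm}\label{lm:attach}
Let $d$ and $e$ be agreement functions on $N$ and $\Gamma$. Let $x\neq x'$ in $N$ and $p\neq q$ in $\Gamma$ satisfy $e(p,q)\leq d(x,x')$. Form $Z$ from $N$ and three copies of $\Gamma$ by the identifications
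$$x=p_1,\qquad q_1=p_2,\qquad q_2=p_3,\qquad q_3=x'.$$
Then there is an agreement function $D$ on $Z$ extending $d$ and the three copies of $e$. Each $D(a,b)$ is a finite meet of values of $d$ and $e$, at positions which depend only on $a$ and $b$. If $N$ and $\Gamma$ are tables, so is $Z$.
\end{lm}
\begin{proof}
Put $k=e(p,q)$. Call $N$ and the three copies \emph{pieces}, and the four identified points \emph{junctions}. The pieces form a cycle, and distinct points share at most one piece. A \emph{walk} is a finite sequence of points in which neighbours share a piece. Its \emph{weight} is the meet of the values of its steps. The weight does not decrease when we remove a loop or merge two consecutive steps in one piece. So among the walks between distinct points $a$ and $b$ it suffices to consider the \emph{reduced} ones, which repeat no point and change piece at each intermediate point.

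Let $r(a)$ be the meet of $k$ with the value between $a$ and a junction in the same piece. By the triangle inequality and $k\leq d(x,x')$, the choice of junction does not matter. Every reduced walk from $a$ to $b$ has weight at least $r(a)\wedge r(b)$. Call it \emph{crossing} if it has a step between some $p_i$ and $q_i$. In that case its weight is exactly $r(a)\wedge r(b)$.

At most one reduced walk from $a$ to $b$ is not crossing. Indeed, if $a$ and $b$ share a piece, then every reduced walk other than the single step runs through all three remaining pieces. Otherwise there are two reduced walks, one in each direction around the cycle. One of the three copies contains neither $a$ nor $b$, except possibly as a junction, and one of the two walks crosses it.

Hence there is a walk of greatest weight from $a$ to $b$. It can be chosen independently of $d$ and $e$, and as the single step if $a$ and $b$ share a piece. Let $D(a,b)$ be its weight. Concatenation of walks gives the triangle inequality, and the remaining assertions are immediate.
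\end{proof}

We say that $Z$ arises by \emph{attaching} $\Gamma$ to $N$.

\begin{lm}\label{lm:X_algebraic}
Let $k\neq1$ be cocompact, and let fewer than $\kappa$ tables be given, each of size less than $\kappa$ and with cocompact values. There is a table $X$ of size less than $\kappa$ with cocompact values which takes the value $k$ and is $\Gamma$-connected for each of the given tables $\Gamma$.
\end{lm}
\begin{proof}
Start with the two-point table with value $k$. In each of $\omega$ rounds, carry out one after another the attachments required for all pairs of points present at the beginning of the round, taking unions at limits. Attachments do not change old values, and the new values are cocompact.
\end{proof}

\subsection{Tame tables}\label{sec:tame}

In this subsection $\Lambda$ is join-continuous. There may be too few cocompact elements, so we shall have to raise the values of a table as we go along. Raising one value forces others up through the triangle inequality, and we need to control this effect.

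\begin{defi}
Let $N$ be finite, and order $\Lambda^{N\times N}$ pointwise. A set $P$ of agreement functions on $N$ is \emph{tame} if above each $m\in\Lambda^{N\times N}$ there is a least member $\rho(m)$ of $P$, and $\rho$ preserves infima of decreasing $\omega$-sequences. A finite table is \emph{tame} if its agreement function lies in a tame set.
\end{defi}

\begin{lm}\label{lm:tame}
Tables with at most two points are tame. Tameness is preserved by products and by attachments.
\end{lm}
\begin{proof}
On at most two points, the set of all agreement functions is tame. Let $P$ and $P'$ be tame sets on $N$ and $\Gamma$, with maps $\rho$ and $\rho'$. In both constructions the new function $D$ is obtained from $d\in P$ and $e\in P'$ by taking meets of entries at fixed positions. For an attachment the pair is subject to $e(p,q)\leq d(x,x')$. Let $Q$ be the set of all $D$ obtained in this way.

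Given $m$, the inequality $D\geq m$ is equivalent to the conjunction of $d\geq m_1$ and $e\geq m_2$, where the entries of $m_1$ and $m_2$ are finite joins of entries of $m$ at fixed positions. The least admissible pair is therefore
$$e=\rho'(m_2),\qquad d=\rho(m_1\vee m_3).$$
Here $m_3=0$ for a product, while for an attachment $m_3$ has the entry $e(p,q)$ at $(x,x')$ and is $0$ elsewhere. This pair gives the least member of $Q$ above $m$. All the operations involved preserve infima of decreasing sequences, so $Q$ is tame.
\end{proof}

A \emph{tame structure} is a countable $\Lambda$-structure $X$ together with tame tables $(N_n,d_n)$, its \emph{approximations}, such that the sets $N_n$ increase to $X$, $d_n\leq d_{n+1}$ on $N_n$, and
$$x\equiv_\lambda y\iff\lambda\leq d_n(x,y)\text{ for some }n.$$
Every morphism from a finite table into $X$ is a morphism into all late approximations. By Lemma \ref{lm:tame}, a product of two tame structures is a tame structure.

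We say that $X$ \emph{respects} a decreasing sequence $(\lambda_n)$ if $x\equiv_{\bigwedge_n\lambda_n}x'$ implies $x\equiv_{\lambda_n}x'$ for some $n$.

\begin{lm}\label{lm:X_tame}
Let $\lambda\not\leq\mu$, and let countably many tame tables and decreasing sequences be given. There is a tame structure $X$ which is $\Gamma$-connected for each of the tables $\Gamma$, respects each of the sequences, and has points with $x_0\equiv_\mu x_1$ and $x_0\not\equiv_\lambda x_1$.
\end{lm}
\begin{proof}
Start with the table $\{x_0,x_1\}$ with value $\mu$. We keep $\lambda\not\leq d(x_0,x_1)$ throughout. Each requirement is considered infinitely often for each pair $x\neq x'$ of points, and we act if its hypothesis holds in the current table $(N,d)$.

A connectedness requirement is met by an attachment, which changes no old value. Suppose next that $\bigwedge_n\lambda_n\leq d(x,x')$. Let $\rho$ belong to a tame set containing $d$, and let $m_n$ have the entry $\lambda_n$ at $(x,x')$ and $0$ elsewhere. The functions $\rho(d\vee m_n)$ decrease to $\rho(d)=d$. So for large $n$ the function $\rho(d\vee m_n)$ takes the value $1$ only on the diagonal, and its value at $(x_0,x_1)$ is not above $\lambda$. It is the next approximation.
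\end{proof}

\section{$\Lambda$-trees and their subalgebras}\label{sec:trees}

Fix a class $\CC$ of tables which is closed under isomorphisms and binary products, and a list $(\Gamma_\eta)_{\eta<\kappa}$ of its members up to isomorphism.

\begin{defi}
A \emph{$\Lambda$-tree} is a tree $T$ of height at most $\kappa$, with one root and unique limits, such that
\begin{itemize}
\item each level is a $\Lambda$-structure of size less than $\kappa$, and the projections $T_\beta\to T_\alpha$ are morphisms;
\item each successor level is a product $T_{\alpha+1}=T_\alpha\times X_\alpha$ with $|X_\alpha|\geq2$, where $(t,x)$ lies above $t$.
\end{itemize}
A \emph{lift} of a morphism $f:\Gamma\to T_\alpha$ is a morphism $g:\Gamma\to T_\beta$, $\beta\geq\alpha$, with $g(a)\sqsupseteq f(a)$ for all $a$. We call $T$ \emph{good} if the following hold.
\begin{itemize}
\item[(E)] If the table $\Gamma$ is finite or belongs to $\CC$, $f:\Gamma\to T_\alpha$ is a morphism, $p\in\Gamma$ and $u\sqsupseteq f(p)$, then $f$ has a lift $g$ with $g(p)=u$.
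\item[(C)] Let $\eta\leq\gamma\leq\beta$, let $p,q\in\Gamma_\eta$, and let $f:\Gamma_\eta\to T_\gamma$ be a morphism. Any two nodes $u\equiv_{d(p,q)}v$ of $T_\beta$ above $f(p)$ are joined by a finite chain of pairs $\{g(p),g(q)\}$, where the $g$ are lifts of $f$ to level $\beta$.
\end{itemize}
\end{defi}

\begin{lm}\label{lm:successor}
Let $T$ be good with top level $T_\alpha$, and let $X_\alpha$ be $\Gamma_\eta$-connected for all $\eta\leq\alpha$. Then $T$ remains good when the level $T_\alpha\times X_\alpha$ is added.
\end{lm}
\begin{proof}
For (E), lift to level $\alpha$ and append a constant second coordinate. In (C) we may assume $\gamma\leq\alpha$. Let $u=(s,x)$ and $v=(t,x')$. A chain from $s$ to $t$, with the constant $x$ appended, joins $(s,x)$ to $(t,x)$. By (E) there is a lift $g$ of $f$ to level $\alpha$ with $g(p)=t$. For any morphism $e:\Gamma_\eta\to X_\alpha$, the two lifts
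$$a\mapsto(g(a),e(a))\qquad\text{and}\qquad a\mapsto(g(a),e(q))$$
join $(t,e(p))$ to $(t,e(q))$ by way of $(g(q),e(q))$. Since $X_\alpha$ is $\Gamma_\eta$-connected, $(t,x)$ is joined to $(t,x')$.
\end{proof}

Let $R$ be a set of pairs of nodes of equal height. A morphism $f:\Gamma\to T_\alpha$ is \emph{$R$-tight at $(p,q)$} if $(g(p),g(q))\in R$ for all lifts $g$ of $f$. For the rest of this section $T$ is a good $\Lambda$-tree of height $\kappa$ with two further properties.
\begin{itemize}
\item[(S)] If $\lambda\not\leq\mu$, then above every node there are nodes with $u\equiv_\mu v$ and $u\not\equiv_\lambda v$.
\item[(Gen)] For every $R$ and $\alpha_0<\kappa$ there is a limit $\delta>\alpha_0$ such that all $u,v\in T_\delta$ satisfy one of the following:
\begin{enumerate}[(i)]
\item $(u\uhr\alpha,v\uhr\alpha)\notin R$ for some $\alpha<\delta$;
\item for some $\alpha\in[\alpha_0,\delta)$ and $\Gamma\in\CC$ there is a morphism $f:\Gamma\to T_\alpha$ which is $R$-tight at a pair $(p,q)$ with $f(p)=u\uhr\alpha$ and $f(q)=v\uhr\alpha$.
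\end{enumerate}
\end{itemize}

\begin{lm}\label{lm:souslin}
$T$ is a normal $\kappa$-Souslin tree. In $\B=\RO T$ let $\A_\lambda$ consist of all elements which are sums of $\equiv_\lambda$-classes of a single level. Then $\lambda\mapsto\A_\lambda$ is an order preserving map into the subalgebras of $\B$, and it satisfies {\rm(R1)}.
\end{lm}
\begin{proof}
Applying (E) to the two-point table with value $0$ shows that each node has extensions on all higher levels. Let $D\subseteq T$ be dense and open, and put $R=\{(u,u)\mid u\notin D\}$. By (E) no morphism is $R$-tight. So (Gen), applied with $u=v$, gives a level contained in $D$. Hence antichains have size less than $\kappa$. As $T$ splits, so do chains.

The projections are morphisms, so a sum of $\equiv_\lambda$-classes of one level is such a sum on every higher level. By the chain condition, $\A_\lambda$ is a complete subalgebra. Monotonicity is clear.

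Suppose $w\A_\lambda\subseteq w\A_\mu$ for a node $w$, although $\lambda\not\leq\mu$. Take $u,v$ above $w$ as in (S). Let $c$ be the sum of the $\equiv_\lambda$-class of $u$, and let $a\in\A_\mu$ satisfy $wa=wc$. By (E), lift $u,v$ to nodes $u'\equiv_\mu v'$ of a level on which $a$ is a sum of $\equiv_\mu$-classes. Then $u'\leq a$, so $v'\leq wa\leq c$. But $vc=0$.
\end{proof}

Let $\A$ be an arbitrary subalgebra of $\B$, and write $h=h_\A$. Let $R$ be the set of pairs $(u,v)$ of nodes of equal height with $h(u)h(v)\neq0$. For a node $w$ put
$$F(w)=\{\lambda\mid h(u)=h(v)\text{ for all nodes }u\equiv_\lambda v\text{ above }w\}.$$
This set contains $1$, is closed upwards, and grows as $w$ is extended.

\begin{lm}\label{lm:F}
\begin{enumerate}[a)]
\item If $\lambda\in F(w)$, then $w\A\subseteq w\A_\lambda$.
\item If $(u,v)\in R$, then there are $\lambda\in\Lambda$ and $w\sqsupseteq u$ with $u\equiv_\lambda v$ and $\lambda\in F(w)$.
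\item If $\mu,\nu\in F(w)$ and the two-point tables with values $\mu$ and $\nu$ belong to $\CC$, then $\mu\wedge\nu\in F(w')$ for all sufficiently high $w'\sqsupseteq w$.
\end{enumerate}
\end{lm}
\begin{proof}
For a), write $a\in\A$ as a sum of nodes from a level above $w$. Let $c$ be the sum of the $\equiv_\lambda$-classes of those of these nodes which lie above $w$. A node $u$ satisfies $u\leq a$ just in case $h(u)\leq a$. Hence $wa=wc$.

The other two parts depend on the following claim.

\smallskip\noindent
{\bf Claim.} If $\Gamma\in\CC$ and $f:\Gamma\to T_\alpha$ is $R$-tight at $(p,q)$, then $d(p,q)\in F(w)$ for all sufficiently high $w\sqsupseteq f(p)$.
\smallskip

First, $h(g(p))=h(g(q))$ for every lift $g$ of $f$. Otherwise, by symmetry, we may assume $g(p)\not\leq h(g(q))$. Then some node $u\sqsupseteq g(p)$ is disjoint from $h(g(q))$, and so is $h(u)$. A lift $g'$ of $g$ with $g'(p)=u$ contradicts tightness. Now let $\Gamma\cong\Gamma_\eta$, and let $w\sqsupseteq f(p)$ have height at least $\eta$. Lift $f$ to $f'$ with $f'(p)=w$. By (C), any nodes $u\equiv_{d(p,q)}v$ above $w$ are joined by a chain along which $h$ is constant. This proves the claim.

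For b), apply (Gen) with $\alpha_0$ the height of $u$. Since $h$ preserves sums, there are $u'\sqsupseteq u$ and $v'\sqsupseteq v$ in $T_\delta$ with $(u',v')\in R$. All projections of this pair lie in $R$, so alternative (ii) gives a tight $f$ with $f(p)\sqsupseteq u$ and $f(q)\sqsupseteq v$. Put $\lambda=d(p,q)$. Then $f(p)\equiv_\lambda f(q)$, so $u\equiv_\lambda v$, and the claim provides $w$.

For c), let $\Gamma$ be the product of the two tables, and let $p=(0,0)$, $r=(1,0)$ and $q=(1,1)$. Every lift $g$ of the constant map with value $w$ satisfies $g(p)\equiv_\mu g(r)\equiv_\nu g(q)$. So the constant map is $R$-tight at $(p,q)$, and $d(p,q)=\mu\wedge\nu$.
\end{proof}

For a generic filter $G$ let $F_G$ be the union of the sets $F(w)$ over all nodes $w\in G$.

\begin{prp}\label{prp:classify}
Suppose that for every subalgebra $\A$ it is forced that $F_G$ has a least element. Then $\B$ represents $\Lambda$ rigidly.
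\end{prp}
\begin{proof}
Let $\A$ be given. There are densely many nodes $w$ for which some $\lambda\in F(w)$ is forced by $w$ to be the least element of $F_G$. Fix such $w$ and $\lambda$. By Lemma \ref{lm:F}\,a) we have $w\A\subseteq w\A_\lambda$.

If $u,v$ lie above $w$ and $(u,v)\in R$, then by Lemma \ref{lm:F}\,b) they are $\equiv_\nu$-equivalent for some $\nu$ which an extension of $w$ forces into $F_G$. So $\nu\geq\lambda$ and $u\equiv_\lambda v$. Let $K$ be an $\equiv_\lambda$-class on a level above $w$, and put
$$a=\sum\{h(u)\mid u\in K,\ u\sqsupseteq w\}\in\A.$$
Every node of that level which lies above $w$ and outside $K$ is disjoint from $a$. Hence $wa=w\sum K$. This shows $w\A_\lambda\subseteq w\A$, and (R2) follows.

For rigidity, let $\varphi:\A_\lambda\to\B\uhr b$ be a complete homomorphism with $\varphi(a)\neq ba$ for some $a$. Replacing $a$ by its complement if necessary, we may assume that $y=\varphi(a)-a$ is not zero. Let $x$ be the least element of $\A_\lambda$ with $y\leq\varphi(x)$. Then $0\neq x\leq a$, so $xy=0$. Consider the subalgebra
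$$\A=\{xc+y\varphi(c)+z\mid c\in\A_\lambda,\ z\leq-(x+y)\}.$$
Its projection satisfies $h(x)=h(y)=x+y$. So there is a pair $(u,v)\in R$ with $u\leq x$ and $v\leq y$, on a level where $a$ is a sum of $\equiv_\lambda$-classes. By Lemma \ref{lm:F} there are $\nu$ and $w\sqsupseteq u$ with $u\equiv_\nu v$ and $w\A\subseteq w\A_\nu$. Since $w\A=w\A_\lambda$, (R1) gives $\lambda\leq\nu$. Thus $u\equiv_\lambda v$, although $u\leq a$ and $v\leq-a$.
\end{proof}

\section{Join-continuous lattices and $\aleph_1$-Souslin algebras}

\subsection{The construction}

Let $\kappa=\aleph_1$. Assume CH, and let $\Lambda$ be join-continuous of size at most $\aleph_1$. Let $\CC$ be the class of tame tables. Besides $(\Gamma_\eta)_{\eta<\omega_1}$, fix a list of length $\omega_1$ of all decreasing $\omega$-sequences in $\Lambda$.

By Lemma \ref{lm:X_tame}, choose tame structures $X_\alpha$ which are $\Gamma_\eta$-connected and respect the $\eta$th sequence for all $\eta\leq\alpha$. Arrange that for each pair $\lambda\not\leq\mu$, cofinally many $X_\alpha$ have points that are $\equiv_\mu$-equivalent but not $\equiv_\lambda$-equivalent. This will ensure (S).

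Call a good $\Lambda$-tree \emph{admissible} if it uses these $X_\alpha$, its levels are tame structures, and the following holds.
\begin{itemize}
\item[(D)] If $(\lambda_n)$ is the $\eta$th sequence, $u\uhr\eta=v\uhr\eta$ and $u\equiv_{\bigwedge_n\lambda_n}v$, then $u\equiv_{\lambda_n}v$ for some $n$.
\end{itemize}
Here $u$ and $v$ have height at least $\eta$. By Lemma \ref{lm:successor} and the choice of $X_\alpha$, admissibility passes to successor levels.

\begin{lm}\label{lm:limit}
Let $T$ be admissible of countable limit height $\delta$. Then a level $T_\delta$ can be added so that the tree remains admissible and whichever we wish of the following holds.
\begin{enumerate}[a)]
\item For a given set $R$ of pairs, all $u,v\in T_\delta$ satisfy one of two alternatives. Either some $(u\uhr\alpha,v\uhr\alpha)$ with $\alpha<\delta$ is not in $R$; or, for cofinally many $\alpha<\delta$, the inclusion of some approximation of $T_\alpha$ is $R$-tight at $(u\uhr\alpha,v\uhr\alpha)$ with respect to lifts to levels below $\delta$.
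\item A given cofinal branch of $T$ is extended.
\end{enumerate}
\end{lm}
\begin{proof}
We choose ordinals $\alpha_n$ increasing to $\delta$, approximations $(P_n,d_n)$ of $T_{\alpha_n}$, and morphisms $\sigma_n:P_n\to P_{n+1}$ with $\sigma_n(t)\sqsupseteq t$. The maps $\sigma_n$ are injective, and the points of the direct limit determine distinct cofinal branches. These branches form $T_\delta$. Identifying $P_n$ with its image, we make $T_\delta$ a tame structure with approximations $(P_n,d_n)$. The projections are then morphisms. Moreover, each morphism into some $P_n$ yields a lift of itself to level $\delta$.

A step has two stages. First we lift the inclusion of $P_n$ to a higher level $\alpha_{n+1}$, which (E) allows. Then we choose $P_{n+1}$ so late that this lift is a morphism into it. At the same time we can \emph{record} finitely many further morphisms from finite tables into $T_{\alpha_{n+1}}$, by making them morphisms into $P_{n+1}$.

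There are countably many tasks, each concerning one or two of the branches already begun. Each task is treated at infinitely many steps, with $\alpha_{n+1}$ above the levels it mentions.
\begin{enumerate}[1)]
\item Given a branch $u$ and an approximation $Q$ of some $T_\alpha$ containing $u\uhr\alpha$, use (E) to lift the inclusion of $Q$ through $u\uhr\alpha_{n+1}$, and record this lift. Every morphism from a finite table to $T_\alpha$ factors through such a $Q$, so (E) holds at $\delta$.
\item Let branches $u,v$ and data $\eta\leq\gamma<\delta$, $p,q,f$ as in (C) be given. Suppose that $u,v$ lie above $f(p)$ and $d_n(u,v)\geq d(p,q)$. By (C), finitely many lifts of $f$ join $u\uhr\alpha_{n+1}$ to $v\uhr\alpha_{n+1}$. Record them. This gives (C) at $\delta$.
\item Let $(\lambda_i)$ be the $\eta$th sequence, $\eta<\delta$. Suppose that $u\uhr\eta=v\uhr\eta$ and $d_n(u,v)\geq\bigwedge_i\lambda_i$. By (D), the two nodes on level $\alpha_{n+1}$ are $\equiv_{\lambda_i}$-equivalent for some $i$. Choose $P_{n+1}$ with $d_{n+1}(u,v)\geq\lambda_i$. This gives (D) at $\delta$.
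\end{enumerate}

These tasks put no demand on the first stage of a step, except that the level be high enough. For a), add a task for each pair $u,v$, possibly equal: if some lift of the inclusion of $P_n$ takes this pair out of $R$, then go through such a lift in the first stage. If this never happens, the second alternative holds. For b), let one point of $P_0$ lie on the given branch, and use (E) to keep it there in every first stage.
\end{proof}

\begin{lm}\label{lm:least}
Let $T$ be admissible of height $\omega_1$ and satisfy {\rm(Gen)}. If $\RO T$ forces that $\Lambda$ has no strictly decreasing $\omega_1$-sequence, then it represents $\Lambda$ rigidly.
\end{lm}
\begin{proof}
We apply Proposition \ref{prp:classify}. By Lemma \ref{lm:F}\,c), $F_G$ is closed under finite meets. A decreasing $\omega$-sequence from $F_G$ lies in the ground model and is contained in $F(w)$ for all high nodes $w\in G$. By (D) its infimum lies in $F_G$. If $F_G$ had no least element, we could therefore choose a strictly decreasing $\omega_1$-sequence in it.
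\end{proof}

\subsection{The representation theorems}

\begin{thm}\label{thm:diamond}
Assume $\dia$. Let $\Lambda$ be a complete, join-continuous lattice with $2\leq|\Lambda|\leq\aleph_1$, which has no strictly decreasing $\omega_1$-sequence in any Souslin extension. Then some Souslin algebra represents $\Lambda$ rigidly.
\end{thm}
\begin{proof}
Build an admissible tree recursively, labelling its nodes with ordinals in order of height. At a limit $\delta$ apply Lemma \ref{lm:limit}\,a) to the set of pairs proposed by the $\dia$-sequence.

Let $R$ be a set of pairs in the resulting tree. For a club of $\delta$ the following holds: if the inclusion of an approximation of a level below $\delta$ fails to be $R$-tight at some pair, then a lift to a level below $\delta$ witnesses this. Any $\delta>\alpha_0$ in this club at which $R$ is guessed verifies (Gen). Now Lemma \ref{lm:least} applies.
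\end{proof}

The hypothesis on decreasing sequences holds if $\Lambda$ is countable, or well-founded, or admits a strictly increasing map into the reals. With Lemma \ref{lm:small} and Theorem \ref{thm:necessary} we obtain:

\begin{cor}\label{cor:countable}
Assume $\dia$. A countable partial order with at least two elements is isomorphic to the order of intermediate models of some Souslin extension if and only if it is a complete, join-continuous lattice.
\end{cor}

If the tree is added by forcing, the necessary conditions of Part 1 are sufficient as they stand, for lattices of any size.

\begin{thm}\label{thm:char}
For a partial order $\Lambda$ with at least two elements the following are equivalent.
\begin{enumerate}[a)]
\item $\Lambda$ is a complete, join-continuous lattice with no strictly decreasing $\omega_1$-sequence.
\item Some countably closed forcing adds a Souslin algebra which represents $\Lambda$ rigidly.
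\item In some $\omega_1$-preserving forcing extension a Souslin algebra represents $\Lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly b) implies c). If c) holds, then a) holds in the extension by Lemma \ref{lm:complete} and Theorem \ref{thm:necessary}, and hence in $V$.

Assume a). Countably closed forcing adds no strictly decreasing $\omega_1$-sequence in $\Lambda$, since deciding its terms one after another would produce one in $V$. It therefore preserves a), because all infima reduce to countable ones. After a countably closed collapse we may thus assume CH and $|\Lambda|\leq\aleph_1$.

Let $\mathbb P$ consist of the countable admissible trees of successor height, ordered by end extension. By Lemma \ref{lm:limit}, $\mathbb P$ is countably closed and its generic tree $T$ has height $\omega_1$.

To verify (Gen), let a condition, an ordinal $\alpha_0$ and a name $\dot R$ be given. Choose stronger and stronger conditions $t_n$ of increasing heights above $\alpha_0$. Let $t_{n+1}$ decide $\dot R$ on $t_n$. Let it also decide, for each approximation of a level of $t_n$ and each pair of its points, whether the inclusion is $\dot R$-tight there, and let it contain a lift that is forced to be a witness whenever the answer is negative. The union of the $t_n$ has limit height $\delta$ and determines $\dot R$ below $\delta$. Adding a level by Lemma \ref{lm:limit}\,a) gives a condition which forces that $\delta$ is as required.

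Finally, the pairs consisting of a condition and a node on its top level are dense in $\mathbb P*\dot T$. By Lemma \ref{lm:limit}\,b) they form a countably closed order. (This is the familiar observation of Kunen \cite{kunen} about generic Souslin trees.) So $\Lambda$ has no strictly decreasing $\omega_1$-sequence after forcing with $T$, and Lemma \ref{lm:least} applies.
\end{proof}

\begin{expl}
Every inner model of a generic extension of $L$ is an intermediate model. By Theorem \ref{thm:diamond}, each of the following lattices of $L$ is therefore the lattice of \emph{all} inner models of ZFC in some Souslin extension of $L$:
\begin{itemize}
\item the interval $[0,1]$;
\item the Lebesgue measure algebra and the Cohen algebra;
\item the lattice of closed subsets of $\mathbb R$;
\item every well-founded complete lattice of size between $2$ and $\aleph_1$.
\end{itemize}
In contrast, no $\kappa$-Souslin algebra represents the lattice of open subsets of $\mathbb R$. Join-continuity fails there for $\mathbb R\setminus\{0\}$ and the intervals $(-1/n,1/n)$.
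\end{expl}

\begin{expl}\label{ex:countable}
Even for countable lattices, join-continuity is weaker than being dually algebraic. Give ${}^{<\omega}\omega$ the least partial order in which $s<s^\frown(n+1)<s^\frown n$ for all $s$ and $n$. Each set ${\downarrow}s=\{r\mid r\leq s\}$ is a chain whose non-empty subsets have maxima. Let $\Lambda$ consist of the non-empty finite unions of these chains, together with the whole set. It is countable and closed under finite unions and arbitrary intersections, so it is complete and join-continuous.

If $K\in\Lambda$ is not the top, pick $s\in K$ of maximal length. The sets $K\cup{\downarrow}(s^\frown n)$ decrease strictly to $K$. So the top is the only cocompact element.
\end{expl}

\section{Dually algebraic lattices and $\kappa$-Souslin algebras}\label{sec:algebraic}

With enough cocompact elements no value ever has to be raised. Whole levels can then be lifted at once, and the construction works at higher cardinals.

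\begin{thm}\label{thm:algebraic}
Assume $P(\kappa,2,\sqsubseteq,\kappa)$. Every dually algebraic lattice $\Lambda$ with at least two elements and fewer than $\kappa$ cocompact elements is represented rigidly by a $\kappa$-Souslin algebra.
\end{thm}
\begin{proof}
Let $K$ be the set of cocompact elements, and let $\CC$ be the class of $K$-valued tables of size less than $\kappa$. Since $\dia_\kappa$ implies $\kappa^{<\kappa}=\kappa$, we can list $\CC$ as in Section \ref{sec:trees}. By Lemma \ref{lm:X_algebraic} choose $X_\alpha\in\CC$ which is $\Gamma_\eta$-connected for all $\eta\leq\alpha$, in such a way that each $k\in K\setminus\{1\}$ is a value of cofinally many $X_\alpha$. If $\lambda\not\leq\mu$, then some $k\in K$ is above $\mu$ and not above $\lambda$. So (S) will hold.

We build a good $\Lambda$-tree whose levels belong to $\CC$, labelling its nodes with ordinals in order of height. A \emph{section} is a lift $T_\alpha\to T_\beta$ of the identity. Sections preserve values exactly, because projections are morphisms. We maintain the following strong form of (E):
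\begin{itemize}
\item[(E$'$)] for $\alpha\leq\beta$, every node of $T_\beta$ is in the range of a section $T_\alpha\to T_\beta$.
\end{itemize}
This property clearly passes to successor levels, and Lemma \ref{lm:successor} takes care of (C) there.

Let $\delta$ be a limit. We define a commuting system of sections $\sigma_{\alpha\beta}$ for $\alpha<\beta$ in $C_\delta$, by recursion on $\beta$. The level $T_\delta$ will be the direct limit of this system, regarded as a set of branches.

Suppose that $\beta$ is the successor of $\alpha$ in $C_\delta$. The $\dia_\kappa$-sequence at $\beta$ may propose two nodes $s,s'$ of a common level in $C_\delta\cap\beta$ and a set $R'$ of pairs. Let $p,q$ be the images of $s,s'$ in $T_\alpha$ under the system constructed so far. If there are $\gamma\in[\alpha,\beta)$ and a section $\tau:T_\alpha\to T_\gamma$ with $(\tau(p),\tau(q))\notin R'$, let $\sigma_{\alpha\beta}$ be a lift of such a $\tau$. In all other cases take any section. We make these choices with a fixed well-ordering, so that they depend on $\delta$ only through $C_\delta\cap\beta$.

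If $\beta$ is a limit point of $C_\delta$, then $C_\beta=C_\delta\cap\beta$. So $T_\beta$ is the direct limit of the system constructed so far, and we use the canonical maps into it.

The resulting level $T_\delta$ belongs to $\CC$. Any two of its nodes are in the range of the canonical section $T_\alpha\to T_\delta$ for all large $\alpha\in C_\delta$. Composing with these sections, we inherit (E$'$) and (C) from the lower levels.

To verify (Gen), fix $R$ and $\alpha_0$. There is a club of $\beta$ such that, whenever the identity of a level below $\beta$ is not $R$-tight at some pair, a section into a level below $\beta$ witnesses this. For nodes $s,s'$ of equal height, let $B_{s,s'}$ be the stationary set of those $\beta$ in this club at which the $\dia_\kappa$-sequence proposes $s$, $s'$ and the restriction of $R$ to $T\uhr\beta$. The proxy principle gives $\delta>\alpha_0$ such that, for all $s,s'\in T\uhr\delta$ of equal height, cofinally many non-limit points of $C_\delta$ lie in $B_{s,s'}$.

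Nodes $u,v\in T_\delta$ are the images of some $s,s'$ on a level in $C_\delta\setminus\alpha_0$. Take consecutive points $\alpha<\beta$ of $C_\delta$ above that level with $\beta\in B_{s,s'}$. Either the identity of $T_\alpha$ is $R$-tight at $(u\uhr\alpha,v\uhr\alpha)$, or the choice of $\sigma_{\alpha\beta}$ has taken a projection of $(u,v)$ out of $R$. This is (Gen).

It remains to check the hypothesis of Proposition \ref{prp:classify}. Since $|K|<\kappa$, there is $w\in G$ with $F_G\cap K=F(w)\cap K$. Call this set $S$. By Lemma \ref{lm:F}\,c) it is closed under finite meets. Put $\lambda=\bigwedge S$. If $u\equiv_\lambda v$ are above $w$, then the cocompact element $d(u,v)$ is above a member of $S$, and so $h(u)=h(v)$. Hence $\lambda\in F(w)$. Every member of $F_G$ is the infimum of the cocompact elements above it, all of which lie in $S$. So $\lambda$ is the least element of $F_G$.
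\end{proof}

Together with Lemma \ref{lm:small} and Theorem \ref{thm:algebraic_nec} this gives a counterpart of the Gr\"atzer--Schmidt theorem.

\begin{cor}\label{cor:L}
Assume $V=L$. Let $\Lambda$ be a partial order with at least two elements, and let $\kappa>2^{|\Lambda|}$ be regular, uncountable and not weakly compact. Then $\Lambda$ is isomorphic to the order of intermediate models of some $\kappa$-Souslin extension if and only if it is a dually algebraic lattice. In particular, every dually algebraic lattice is the lattice of all inner models of ZFC in a cardinal preserving generic extension of $L$.
\end{cor}

So in $L$ the interval $[0,1]$ and the lattice of Example \ref{ex:countable} occur at $\aleph_1$, but at no sufficiently large $\kappa$. The reverse of $\omega_1+1$ is represented at $\aleph_2$, but not at $\aleph_1$.

\begin{rem}
Take for $\Lambda$ the chain $0<m<1$ in Theorem \ref{thm:algebraic}. By (E$'$) and the definition of the limit levels, $\equiv_m$ restricts on a club of levels to a nice tree equivalence relation in the sense of \cite{sf}. So $\A_m$ is nice, and it is nowhere large by (R1). By (R2), every atomless subalgebra agrees with $\A_m$ or with $\B$ below some node, so none is nowhere nice.

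This contradicts \cite[Theorem 4.9]{sf}, according to which a nice, nowhere large subalgebra always yields a nowhere nice one. The proof given there takes for granted that the limit levels of the given tree are suitable for the refined relation under construction. The same step, started from the trivial subalgebra, would rule out simple Souslin algebras.
\end{rem}

\section{Concluding remarks}

Our results concern the orders that are represented in the sense of Definition \ref{def:rep}. By Lemma \ref{lm:small} this covers every order of size less than $\kappa$ that arises from the intermediate models of a $\kappa$-Souslin extension. We have not classified the larger orders which may arise without a monotone family of representatives in the ground model.

Three further questions remain. We do not know whether, in Theorem \ref{thm:diamond}, it suffices to exclude decreasing $\omega_1$-sequences in $V$ only. For $\kappa>\aleph_1$, the range $|\Lambda|<\kappa\leq2^{|\Lambda|}$ is not covered by Theorem \ref{thm:algebraic_nec}. Finally, tame tables are finite objects, so they might also be used in forcing with perfect trees. Is every lattice that is countable, complete and join-continuous in $L$ isomorphic to the degrees of constructibility of the reals in a generic extension?

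\end{document}
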